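\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\lip}[1]{\|\nabla #1\|_{\infty}}

\title{Distributionally Robust Convex Regression without Covering Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet, Glynn, Yan and Zhou proved that Wasserstein-robust convex regression with absolute error loss converges at the rate $\widetilde O(n^{-1/d})$ in dimension $d>4$. Their proof rests on the metric entropy of convex functions and on chaining. We give a short, self-contained proof that uses neither. We group the design points according to the \emph{expected} subgradients of the convex function that best fits the noise. These groups are deterministic, so the noise inside each can be merged onto $d+1$ points, and an induction on the sample size finishes the argument. The proof also shows that the errors need no moments or symmetry, and that the estimator needs no cap on its gradient.
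\end{abstract}

\section{Introduction}

Convex regression asks for an estimate of a convex function $f_*:\RR^d\to\RR$ from i.i.d.\ observations
\[
Y_i=f_*(X_i)+\calE_i,\qquad 1\le i\le n,
\]
where the error $\calE_i$ has median zero and is independent of $X_i$. Blanchet, Glynn, Yan and Zhou \cite{BGYZ} proposed to minimize the worst absolute error over a Wasserstein ball around the empirical distribution $P_n$ of the data.

Specifically, let the cost of moving $(x,y)$ to $(x',y')$ be $\|x-x'\|_1$ if $y=y'$, and infinite otherwise. Let $D(P,P_n)$ be the infimum of the expected cost over all couplings of $P$ and $P_n$. Given a radius $\delta_n>0$, the distributionally robust convex regression (DRCR) estimator minimizes
\begin{equation}\label{eq.J}
J_n(f):=\sup_{P:\,D(P,P_n)\le\delta_n}\EE_P|Y-f(X)|
\end{equation}
over a class of convex Lipschitz functions. The main theorem of \cite{BGYZ} states that for $d>4$ its empirical $l_1$ error is $\widetilde O(n^{-1/d})$, even when the covariates are unbounded.

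\medskip\noindent\textbf{This paper makes two contributions.}
\begin{enumerate}
\item[i)] We bound the correlation between noise and convex Lipschitz functions, at arbitrary design points, by a direct induction on $n$ (Lemma \ref{lem.main}). The class of functions is never discretized.
\item[ii)] We deduce the theorem of \cite{BGYZ} at full strength, with an explicit constant and under weaker assumptions (Theorem \ref{thm.rate}). A pointwise inequality reduces the absolute loss to linear statistics, so no preliminary bound on the estimator is needed.
\end{enumerate}

The obstacle in i) is that the convex function $F$ which best fits the noise depends on the noise. The usual remedy is to count all candidates for $F$. We observe instead that the gap between $F$ and a tangent plane is bounded by an expression that is \emph{linear} in the subgradients of $F$. Its expectation therefore involves only the mean subgradients, which are deterministic. Using them, we split the design into fixed blocks of at most $m$ points on which $F$ is, on average, nearly affine.

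An affine function on a block is determined by $d+1$ of its values. Keeping only these divides the number of points by about $m$ and multiplies the noise level by about $\sqrt m$, up to factors depending on $d$. A bound of order $n^{1-2/d}$ is thus multiplied by about $m^{1/2}m^{-(1-2/d)}$. This factor is small for large $m$ exactly when $d>4$.

\subsection{Related Literature}

The proof in \cite{BGYZ} first confines the estimator to a bounded class. It then proves an increment inequality and a curvature bound for the loss, and runs a chaining argument on the covering bound for convex functions, which it quotes. That bound is due to Bronshtein \cite{Bronshtein}; see also \cite{GS}. The argument can be shortened by also quoting symmetrization, contraction and Dudley's entropy integral, but the work then lies in the quoted theorems. Entropy bounds likewise underlie the rates for least squares convex regression in \cite{BGS,KGGS,Lim,MCIS} and in the recent paper \cite{SB}. Here we use none of these results. The only tools are elementary convexity, the Markov and Chebyshev inequalities, and Hoeffding's lemma.

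The inequality in Lemma \ref{lem.main} is not itself new: Bronshtein's theorem and Dudley's integral give it, even without the logarithm. Several ingredients of our proof are also borrowed.
\begin{itemize}
\item The map $x\mapsto x+\nabla f(x)$ is Minty's \cite{Minty}. Partitioning its range to approximate one given convex function is the method of Bal\'azs, Gy\"orgy and Szepesv\'ari \cite[Lemma 4.1]{BGS}, which goes back to \cite{BI,Dudley74} for convex bodies. This is the closest earlier argument.
\item Interpolation from a simplex of largest volume is Auerbach's classical device, known in learning theory as a barycentric spanner \cite{AK}.
\item Repeatedly merging nearby points is familiar from bounds on empirical transport distances \cite{Dudley69} and, with moments preserved, from samplets \cite{HM}. Our induction is a multiscale argument of this kind.
\item Lemma \ref{lem.loss} is a one-threshold version of Knight's identity \cite{Knight}. Letting the penalty absorb the noise is standard in penalized regression; see, for example, \cite{BC}.
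\end{itemize}
What appears to be new is to apply Minty's map to the mean of the random maximizer, which removes the need to count functions.

On the optimization side, Theorem \ref{thm.dual} is from \cite{BGYZ}, where it is derived from the general duality theorem of \cite{BM}. We verify it directly, by the standard construction that sends a small mass far away \cite{EK}.

\subsection{Organization}

Section \ref{sec.dual} writes \eqref{eq.J} as a penalized loss, Section \ref{sec.est} defines the estimator, and Section \ref{sec.rate} states the rate. Appendix A derives the rate from two lemmas, which are proved in Appendix B. For numerical experiments with this estimator, see \cite{BGYZ}.

\section{Main Results}

For convex $f:\RR^d\to\RR$, let $\lip f$ be the supremum of $\|p\|_\infty$ over all subgradients $p$ of $f$ at all points. Equivalently, it is the Lipschitz constant of $f$ for the norm $\|\cdot\|_1$.

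\subsection{Dual formulation of DRCR}\label{sec.dual}

\begin{theorem}[\cite{BGYZ}]\label{thm.dual}
Every convex Lipschitz $f$ satisfies
\[
J_n(f)=\frac1n\sum_{i=1}^n|Y_i-f(X_i)|+\delta_n\lip f .
\]
\end{theorem}

\begin{proof}
Moving $(x,y)$ to $(x',y)$ changes the loss by at most $\lip f\|x-x'\|_1$, which gives ``$\le$''. Conversely, let $p$ be any subgradient of $f$, and take $v$ with $\|v\|_1=1$ and $\langle p,v\rangle=\|p\|_\infty$. For $t\ge n\delta_n$, move mass $\delta_n/t$ from $(X_1,Y_1)$ to $(X_1+tv,Y_1)$, at cost $\delta_n$. By convexity $f(X_1+tv)\ge t\|p\|_\infty-O(1)$, so the expected loss rises by at least $\delta_n\|p\|_\infty-O(1/t)$. Let $t\to\infty$ and take the supremum over $p$.
\end{proof}

\subsection{Construction of the DRCR Estimator}\label{sec.est}

As in \cite{BGYZ}, let $\calF_n$ be the class of convex $f$ with $\lip f\le\log n$, and let $\widehat g_{n,\delta_n}$ be any minimizer of $J_n$ over $\calF_n$. By Theorem \ref{thm.dual}, a minimizer can be computed from a linear program in the values and slopes at the design points. We use only the inequality
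\[
J_n(\widehat g_{n,\delta_n})\le J_n(f_*),
\]
which holds as soon as $\log n\ge\lip{f_*}$.

\subsection{Rate of Convergence}\label{sec.rate}

The error is measured by $l_1(f,g):=\frac1n\sum_{i=1}^n|f(X_i)-g(X_i)|$.

\begin{assumption}\label{as.X}
$\EE\exp(\alpha\|X\|_\infty^\gamma)<\infty$ for some $\alpha,\gamma>0$.
\end{assumption}

\begin{assumption}\label{as.E}
The error $\calE$ has median zero. In a neighborhood of $0$ it has a continuous density $p_\calE$, with $\kappa:=p_\calE(0)>0$.
\end{assumption}

\begin{remark}
Assumption \ref{as.X} is the one made in \cite{BGYZ}. Assumption \ref{as.E} is weaker than its counterpart there, which also requires $\calE$ to be symmetric and sub-Gaussian.
\end{remark}

\begin{theorem}\label{thm.rate}
Let $d>4$ and $L_*:=\lip{f_*}<\infty$, and let Assumptions \ref{as.X} and \ref{as.E} hold. Put $C:=6+2L_*/\kappa$, and suppose that
\begin{equation}\label{eq.delta}
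\delta_n\to0,\qquad \frac{\delta_n}{n^{-2/d}(\log n)^{1/2+1/\gamma}}\to\infty .
\end{equation}
Then, with probability tending to one, every convex Lipschitz $f$ with $J_n(f)\le J_n(f_*)$ satisfies $l_1(f,f_*)\le C\sqrt{\delta_n}$. In particular, for $\delta_n=n^{-2/d}(\log n)^{1+3/\gamma}$,
\[
\PP\Big(l_1(\widehat g_{n,\delta_n},f_*)>Cn^{-\frac1d}(\log n)^{\frac{\gamma+3}{2\gamma}}\Big)\to0\qquad\text{as }n\to\infty .
\]
\end{theorem}

The last display is Theorem 2 of \cite{BGYZ}. The first assertion also allows smaller radii, and it covers minimizers of $J_n$ over all convex Lipschitz functions.

\section*{Appendix A. Proof of Theorem \ref{thm.rate}.}

Let $\calK$ be the class of convex $f:\RR^d\to\RR$ with $f(0)=0$ and $\lip f\le1$. Call a random vector $\xi\in\RR^n$ \emph{admissible} if it takes finitely many values and
\[
\EE e^{\langle t,\xi\rangle}\le e^{\|t\|_2^2/2}\qquad\text{for all }t\in\RR^n .
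\]
Its coordinates need not be independent. Write $\mu_n:=\sqrt{2\log(2n)}$.

\begin{lemma}\label{lem.main}
For $d>4$ there is a constant $A=A(d)$ such that, for all $n\ge1$, all $x_1,\dots,x_n\in[-1,1]^d$ and all admissible $\xi\in\RR^n$,
\[
\EE\sup_{f\in\calK}\sum_{i=1}^n\xi_if(x_i)\le A\,n^{1-2/d}\mu_n .
\]
\end{lemma}

\begin{lemma}\label{lem.loss}
For $\tau>0$, let $a(e):=2\cdot\mathbf 1\{e\le\tau\}-1$ and $b(e):=a(-e)$. For all real $e$ and $u$, with $u^\pm:=\max(\pm u,0)$,
\[
|e-u|-|e|\ \ge\ a(e)\,(u^+-\tau)+b(e)\,(u^--\tau).
\]
\end{lemma}

Take $\tau:=\sqrt{\delta_n}$, $a_i:=a(\calE_i)$ and $b_i:=b(\calE_i)$. We identify a function $g$ with the vector $(g(X_i))_{i\le n}$, multiply vectors coordinatewise, and write a bar for the average of the $n$ coordinates.

\medskip\noindent 1. \emph{A good event.} We claim that, with probability tending to one, both $s=a$ and $s=b$ satisfy
\begin{gather}
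\kappa\tau\le\bar s\le3\kappa\tau,\label{eq.mean}\\
|\overline{sg}-\bar s\,\bar g|\le\tfrac13\delta_n\lip g\qquad\text{for every convex Lipschitz }g.\label{eq.cov}
\end{gather}
By Assumption \ref{as.E}, $\bar s$ has mean $(2\kappa+o(1))\tau$. Its variance is at most $1/n=o(\tau^2)$, so Chebyshev's inequality gives \eqref{eq.mean}.

For \eqref{eq.cov}, let $R:=(2\alpha^{-1}\log n)^{1/\gamma}$. Assumption \ref{as.X} gives
\[
\PP\big(\max_i\|X_i\|_\infty>R\big)\le n\cdot n^{-2}\,\EE\exp(\alpha\|X\|_\infty^\gamma)\to0 ,
\]
so we may condition on a design contained in $[-R,R]^d$. Hoeffding's lemma \cite{Hoeffding} states that $\EE e^{\theta(Z-\EE Z)}\le e^{\theta^2/2}$ whenever $|Z|\le1$. The vector $\xi_i:=s_i-\bar s$ satisfies $\langle t,\xi\rangle=\sum_i(t_i-\bar t)(s_i-\EE s_i)$, and $\sum_i(t_i-\bar t)^2\le\|t\|_2^2$. Hence $\xi$ and $-\xi$ are admissible.

For nonconstant $g$, the function $f(x):=(g(Rx)-g(0))/(R\lip g)$ lies in $\calK$. Since $\sum_i\xi_i=0$,
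\[
\overline{sg}-\bar s\,\bar g=\frac{R\lip g}{n}\sum_{i=1}^n\xi_if(X_i/R).
\]
Apply Lemma \ref{lem.main} to $\pm\xi$; the suprema are nonnegative because $0\in\calK$. By Markov's inequality, \eqref{eq.cov} fails with probability at most $6ARn^{-2/d}\mu_n/\delta_n$, which tends to zero by \eqref{eq.delta}.

\medskip\noindent 2. \emph{The error bound on this event.} Let $f$ be convex, with $L:=\lip f<\infty$ and $J_n(f)\le J_n(f_*)$. Put $u:=f-f_*$. The function $h:=\max(f,f_*)$ is convex, with $\lip h\le L+L_*$, and
\[
u^+=h-f_*,\qquad u^-=h-f .
\]
So \eqref{eq.cov}, applied to $h$, $f_*$ and $f$, gives
\[
\overline{au^+}\ge\bar a\,\overline{u^+}-\tfrac13\delta_n(L+2L_*),\qquad
\overline{bu^-}\ge\bar b\,\overline{u^-}-\tfrac13\delta_n(2L+L_*).
\]
Now use Theorem \ref{thm.dual}, Lemma \ref{lem.loss} and \eqref{eq.mean}, together with $\overline{u^+}+\overline{u^-}=l_1(f,f_*)$:
\begin{align*}
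0\ge J_n(f)-J_n(f_*)
&\ge\overline{au^+}+\overline{bu^-}-\tau(\bar a+\bar b)+\delta_n(L-L_*)\\
&\ge\kappa\tau\,l_1(f,f_*)-6\kappa\tau^2-2L_*\delta_n .
\end{align*}
Since $\delta_n=\tau^2$, this says that $l_1(f,f_*)\le C\tau$. The final assertion of the theorem follows because the stated radius satisfies \eqref{eq.delta} and $f_*\in\calF_n$ for large $n$. \qed

\section*{Appendix B. Proofs of Lemmas.}

\begin{proof}[Proof of Lemma \ref{lem.main}]
Since $1-2/d>1/2$, we can fix an integer $m=m(d)$ such that
\begin{equation}\label{eq.m}
\sqrt{(d+1)m}\,\Big(\frac{2(d+1)}{m}\Big)^{1-2/d}\le\frac12 .
\end{equation}
In particular $m>2(d+1)$. We prove the lemma with $A:=32d(d+1)m$, by induction on $n$.

Let $M:=\max_i|\xi_i|$. For $\theta>0$, Jensen's inequality gives $e^{\theta\EE M}\le 2ne^{\theta^2/2}$, and the choice $\theta=\mu_n$ yields $\EE M\le\mu_n$. Functions in $\calK$ are bounded by $d$ on $[-1,1]^d$, so the expected supremum is at most $dn\mu_n$. This settles the case $n\le m$.

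Let $n>m$. Since $\xi$ takes finitely many values, it suffices to bound $\EE\sum_i\xi_iF(x_i)$, where $F\in\calK$ is an arbitrary function of $\xi$. Choose subgradients $p_i\in\partial F(x_i)$, also as functions of $\xi$. By convexity,
\begin{equation}\label{eq.gap}
0\le F(x_j)-F(x_i)-\langle p_i,x_j-x_i\rangle\le\Delta_{ij}:=\langle p_j-p_i,x_j-x_i\rangle .
\end{equation}

\medskip\noindent 1. \emph{Deterministic blocks.} Define the nonrandom vectors
\[
q_i:=\EE[Mp_i]/\mu_n\in[-1,1]^d,\qquad z_i:=x_i+q_i\in[-2,2]^d .
\]
Partition $[-2,2]^d$ into $k^d$ equal cubes, where $k:=\lfloor(n/m)^{1/d}\rfloor$. Their side is $4/k\le8(m/n)^{1/d}$. For each cube, split the indices $i$ whose $z_i$ lies in it into blocks of size $m$ and at most one smaller block. There are at most $n/m+k^d\le2n/m$ blocks in all. If $i$ and $j$ are in the same block, then linearity of expectation and the inequality $4\langle v,w\rangle\le\|v+w\|_2^2$ give
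\begin{equation}\label{eq.key}
\EE[M\Delta_{ij}]=\mu_n\langle q_j-q_i,x_j-x_i\rangle\le\frac{\mu_n}{4}\|z_j-z_i\|_2^2\le16d\,(m/n)^{2/d}\mu_n .
\end{equation}

\medskip\noindent 2. \emph{Interpolation within a block.} If the points $x_i$ of a block span an affine space of dimension $r\le d$, select $r+1$ of them that form a simplex of largest $r$-dimensional volume. Let $S_i$ be the set of indices selected in the block containing $i$. In barycentric coordinates,
\[
x_i=\sum_{j\in S_i}\lambda_{ij}x_j,\qquad\sum_{j\in S_i}\lambda_{ij}=1,\qquad|\lambda_{ij}|\le1 .
\]
The last bound holds because replacing the vertex $x_j$ by $x_i$ multiplies the volume by $|\lambda_{ij}|$. (If $r=0$, the single coefficient is $1$.) Multiplying the middle term of \eqref{eq.gap} by $\lambda_{ij}$ and summing over $j\in S_i$ cancels its linear part, so
\[
\Big|F(x_i)-\sum_{j\in S_i}\lambda_{ij}F(x_j)\Big|\le\sum_{j\in S_i}\Delta_{ij}.
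\]
Let $S:=\bigcup_iS_i$, and for $j\in S$ put $\eta_j:=\sum_{i:\,j\in S_i}\lambda_{ij}\xi_i$. The last display, the bound $|\xi_i|\le M$ and \eqref{eq.key} give
\begin{equation}\label{eq.step}
\EE\sum_{i=1}^n\xi_iF(x_i)\le\EE\sum_{j\in S}\eta_jF(x_j)+16d(d+1)m^{2/d}\,n^{1-2/d}\mu_n .
\end{equation}
The second term on the right is at most $\frac12An^{1-2/d}\mu_n$.

\medskip\noindent 3. \emph{Induction.} For $t\in\RR^S$ we have $\langle t,\eta\rangle=\sum_i\xi_i\sum_{j\in S_i}\lambda_{ij}t_j$. Each $j$ belongs to $S_i$ for at most $m$ indices $i$, so by Cauchy--Schwarz,
\[
\sum_{i=1}^n\Big(\sum_{j\in S_i}\lambda_{ij}t_j\Big)^2\le(d+1)m\,\|t\|_2^2 .
\]
The set $S$ and the coefficients $\lambda_{ij}$ are deterministic, so $\eta/\sqrt{(d+1)m}$ is admissible. Moreover $|S|\le2(d+1)n/m<n$. By the induction hypothesis and \eqref{eq.m},
\[
\EE\sum_{j\in S}\eta_jF(x_j)\le\EE\sup_{f\in\calK}\sum_{j\in S}\eta_jf(x_j)
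\le\sqrt{(d+1)m}\;A\Big(\frac{2(d+1)n}{m}\Big)^{1-2/d}\mu_n\le\tfrac12An^{1-2/d}\mu_n .
\]
Substituting this into \eqref{eq.step} completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.loss}]
The inequality is invariant under $(e,u)\mapsto(-e,-u)$, so assume $u\ge0$. In the three cases $e>\tau$, $|e|\le\tau$ and $e<-\tau$, the right side equals $-u$, $u-2\tau$ and $u$, respectively. The left side is at least $-u$, at least $u-2|e|$, and equal to $u$, respectively.
\end{proof}

\end{document}
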